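\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\tW}{\tilde W}
\newcommand{\hW}{\hat W}
\newcommand{\ba}{\mathbf a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\s}{\sigma}
\newcommand{\dia}{\diamondsuit}

\begin{document}

\title{Acceptable elements and Demazure products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof of the theorem of He and Nie that $B(G,\{\mu\})$ has a unique maximal element and that this element has a representative in the admissible set. The proof is a fixed point argument in the Bruhat order. It produces an admissible representative for every element of $B(G,\{\mu\})$.
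\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $F$. Write $L$ for the completed maximal unramified extension of $F$ and $\s$ for its Frobenius. A geometric conjugacy class $\{\mu\}$ of cocharacters of $G$ determines two finite sets. One is Kottwitz's poset $B(G,\{\mu\})$ of acceptable $\s$-conjugacy classes in $G(L)$ \cite[\S 6]{Ko}. The other is the admissible subset $\Adm(\{\mu\})$ of the Iwahori-Weyl group. We prove the following.

\begin{thm}\label{main}
The poset $B(G,\{\mu\})$ has a unique maximal element. Every class in $B(G,\{\mu\})$, and in particular the maximal one, has a representative in $\Adm(\{\mu\})$.
\end{thm}

The assertions about the maximal element form the main theorem of He and Nie \cite{HN2}. To find its representative, they reduce to adjoint groups, then to a superbasic element of a Levi subgroup, and then, by the classification of superbasic elements, to $PGL_n$. There they construct an explicit chain in the Bruhat order by a recursion along the Euclidean algorithm. He \cite[\S 4]{H3} deduced the statement for the other classes from \cite{HN2} and from closure relations for Newton strata due to Viehmann and Hamacher. That statement gives the converse to Mazur's inequality. More recently, the quantum Bruhat graph has been used to compute generic Newton points \cite{Sch} and, with \cite{HN2} and \cite{H3} as input, to study the maximal class \cite{Sa}.

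The proof below uses none of these reductions, no classification and no computation in type $A$. Put $\cA=\Adm(\{\mu\})\s$ and represent an acceptable class by a straight element $g=w\s$. A suitable power $g^N$ is a translation, and acceptability easily gives $g^N\in\cA^N$. The point is that one can extract the $N$-th root:
\[
g \text{ is straight and } g^N\in\cA^N \quad\Longrightarrow\quad \text{a conjugate of $g$ lies in } \cA.
\]
The conjugating element is a fixed point of the order-preserving map
\[
z\longmapsto \min\bigl((g*z)\cA^{-1}\bigr),
\]
where $*$ is the Demazure product. This map is defined because every translate of an admissible set has a least element.

Several ingredients come from earlier work. Passing to powers is how He proves Mazur's inequality in \cite[\S 5]{H3}, and our argument reverses that step. He also related Demazure powers to generic Newton points in \cite{H4}. The least element property is known for lower Bruhat intervals \cite{H1}. For admissible sets we derive it from a lemma of Haines and He \cite{HH}, whose short proof we reproduce. The finite set on which we iterate is modelled on a standard way of building a catalyst from a relation between $N$-th powers in quantum information theory \cite{DFLY}. We have not found Propositions \ref{root} and \ref{least} in the literature.

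Section 1 restates the theorem in terms of affine Weyl groups. Section 2 constructs the maximal element; like \cite[\S 2]{HN2}, it rests on ideas of Chai \cite{Ch}. Section 3 contains the fixed point argument, and section 4 applies it to the admissible set. These four sections assume only basic facts on reflection groups and the Bruhat order. The standard translation to $G$ is recalled in the Appendix.

\section{Preliminaries}

\subsection{}\label{setup}
Fix a based reduced root datum $(X^*,R,X_*,R^\vee,\Pi)$, with positive roots $R^+$, Weyl group $W_0$ and coroot lattice $Q^\vee$. Let $V=X_*\otimes\RR$ and let $\fC\subseteq V$ be the closed dominant chamber. For $v\in V$, let $\bar v$ be the dominant element of $W_0v$, and let $t^v$ be the translation by $v$. For $v,v'\in V$ we write $v\le v'$ if $v'-v\in\sum_{\alpha\in\Pi}\RR_{\ge0}\alpha^\vee$.

The groups $W_a=Q^\vee\rtimes W_0$ and $\tW=X_*\rtimes W_0$ act on $V$. A \emph{wall} is a hyperplane $\langle\alpha,\cdot\rangle=k$ with $\alpha\in R$ and $k\in\ZZ$. The simple reflections of the Coxeter group $W_a$ are the reflections in the walls bounding the alcove
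\[
\ba=\{v\in V;\ 0<\langle\alpha,v\rangle<1\text{ for all }\alpha\in R^+\}.
\]

Let $\s$ be an affine transformation of $V$ of finite order that stabilizes $\ba$ and normalizes $\tW$. Let $\hW$ be the group generated by $\tW$ and $\s$. It normalizes $W_a$ and permutes the walls. The linear parts of its elements form a finite group, and we fix an inner product $(\ ,\ )$ on $V$ invariant under this group.

Let $\varsigma$ be the linear part of $\s$, and let $\s_0$ be the element of $W_0\varsigma=\varsigma W_0$ that stabilizes $\fC$. It permutes the simple roots and the simple coroots. We denote by $v^\dia$ the average of the $\s_0$-orbit of $v\in V$.

\subsection{}\label{bruhat}
The length $\ell(g)$ of $g\in\hW$ is the number of walls separating $\ba$ from $g\ba$. In particular $\ell(t^{x(\lambda)})=\sum_{\alpha\in R^+}\langle\alpha,\lambda\rangle$ for $x\in W_0$ and $\lambda\in X_*\cap\fC$. The Bruhat order on $\hW$ is generated by the relations $rg<g$, where $r$ is the reflection in a wall separating $\ba$ from $g\ba$. Each coset of $W_a$ contains one element of length zero, and left or right multiplication by it identifies the poset $W_a$ with that coset. Thus the usual properties of the Bruhat order hold in $\hW$.

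For a simple reflection $s$ we have, by \cite[Proposition 2.5.1]{BB},
\[
\tag{a} g\le h\ \Longrightarrow\ \min\{g,sg\}\le\min\{h,sh\}.
\]
Applying (a) repeatedly gives the following cancellation rule.

\smallskip
(b) If $ug\le uh$, $\ell(ug)=\ell(u)+\ell(g)$ and $\ell(uh)=\ell(u)+\ell(h)$, then $g\le h$.
\smallskip

Put $I_g=\{h\in\hW;\ h\le g\}$. A \emph{lower set} is a union of sets $I_g$. Products, powers and inverses of subsets are taken in the group $\hW$. The next two facts are standard consequences of the subword and deletion properties; see \cite{BB} and \cite[\S 1]{H1}.

\smallskip
(c) $I_gI_h=I_{g*h}$ for a unique element $g*h$, the \emph{Demazure product}. Hence $*$ is order-preserving in each variable, and a product of lower sets is a lower set.

\smallskip
(d) Every element of $I_gI_h$ can be written as $g'h'$ with $g'\le g$, $h'\le h$ and $\ell(g'h')=\ell(g')+\ell(h')$. Hence $g*h=gh$ as soon as one of these two elements has length at least $\ell(g)+\ell(h)$.

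\subsection{}
For $g\in\hW$ there is a vector $\nu_g\in X_*\otimes\QQ$ such that $g^n=t^{n\nu_g}$ for all sufficiently divisible $n$. The linear part of $g$ fixes $\nu_g$, because $g$ commutes with $g^n$. The \emph{Newton point} $\bar\nu_g$ is unchanged when $g$ is conjugated by $\tW$.

We call $g$ \emph{straight} if $\ell(g^n)=n\ell(g)$ for all $n\ge1$. The following lemma is well known (see \cite{HN1}). Here is a direct proof.

\begin{lem}\label{straight}
For any $h\in\hW$ there is a straight element $g\in W_ah$ with $\bar\nu_g=\bar\nu_h$.
\end{lem}

\begin{proof}
Put $\nu=\nu_h$. The transformation $f=t^{-\nu}h$ has finite order, so it has a fixed point. Moving this point along $\RR\nu$, we obtain a fixed point $p$ such that all walls through $p$ are $t^\nu$-stable. Let $\cH$ be the set of these walls. The walls in $h\cH$ are $t^\nu$-stable and contain $h(p)=p+\nu$. Hence $f\cH=h\cH=\cH$.

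Let $D$ be a component of the complement of the walls in $\cH$. There is a product $u$ of reflections in these walls with $uf(D)=D$. The map $uf$ fixes $p$, so it has finite order, and so it fixes a point $q$ of the convex set $D$. Moving $q$ towards $p$, we may assume that $q$ lies on no wall. The element $g=uh$ is the product of the commuting maps $t^\nu$ and $uf$. Thus $\nu_g=\nu$ and $g^n(q)=q+n\nu_g$.

After conjugating $g$ by $W_a$, we may assume $q\in\ba$. Then $\ell(g^n)$ counts the walls crossed by the segment $[q,q+n\nu_g]$. This segment is the concatenation of the segments $g^i[q,q+\nu_g]$ for $0\le i<n$. So $\ell(g^n)=n\ell(g)$.
\end{proof}

\subsection{}\label{defs}
For $\mu\in X_*\cap\fC$, put
\begin{gather*}
\Adm(\mu)=\{w\in\tW;\ w\le t^{x(\mu)}\text{ for some }x\in W_0\},\\
B(\tW,\mu,\s)=\{\bar\nu_g;\ g\in W_at^\mu\s,\ \bar\nu_g\le\mu^\dia\}.
\end{gather*}
In \cite{HN2} one allows all $g=w\s$ such that $w\in\tW$ and $t^\mu$ have the same image in the $\s$-coinvariants of the abelian group $\tW/W_a$. Any such $g$ is $\tW$-conjugate to an element of $W_at^\mu\s$, so the two definitions agree.

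Theorem \ref{main} takes the following form.

\begin{thm}\label{comb}
(1) The set $B(\tW,\mu,\s)$ has a greatest element.

(2) For every $\nu\in B(\tW,\mu,\s)$ there is $w\in\Adm(\mu)$ with $\bar\nu_{w\s}=\nu$.
\end{thm}

The proofs of the two parts are independent.

\section{The greatest acceptable element}

\subsection{}\label{coset}
For $J\subseteq\Pi$, let $R_J$ be the root subsystem spanned by $J$, let $W_J$ be its Weyl group, and let $V_J=\sum_{\alpha\in J}\RR\alpha^\vee$. For $v\in\fC$, let $J(v)$ be the set of simple roots vanishing on $v$. Put $\Lambda=\mu+\s(0)+Q^\vee$. Then
\[
W_at^\mu\s=t^\mu\s W_a=\{t^\gamma x\s_0;\ \gamma\in\Lambda,\ x\in W_0\}.
\]
For $g=t^\gamma x\s_0\in\hW$, the vector $\nu_g$ is the average of the $x\s_0$-orbit of $\gamma$. Since $W_J$ acts trivially on $V/V_J$,
\[
\tag{a} \nu_g\in\gamma^\dia+V_J\qquad\text{if }\s_0(J)=J\text{ and }x\in W_J.
\]

The next two lemmas are versions of results in \cite[\S\S 6--7]{Ch}.

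\begin{lem}\label{newton}
A vector $v\in\fC$ is the Newton point of an element of $W_at^\mu\s$ if and only if $\s_0(v)=v$ and $v+V_{J(v)}$ meets $\Lambda^\dia$.
\end{lem}

\begin{proof}
Put $J=J(v)$. Suppose that $v=\bar\nu_g$ with $g\in W_at^\mu\s$. Conjugating by $W_0$, we may assume $v=\nu_g$. Write $g=t^\gamma x\s_0$. Then $x\s_0(v)=v$, and both $v$ and $\s_0(v)$ are dominant. So $\s_0(v)=v$ and $x\in W_J$, and \S\ref{coset}(a) applies.

Conversely, let $\s_0(v)=v\in\gamma^\dia+V_J$ with $\gamma\in\Lambda$. The element $t^\gamma\s_0$ permutes the alcoves cut out in $V$ by the walls of $R_J$. So some $g\in(\ZZ R_J^\vee\rtimes W_J)t^\gamma\s_0$ stabilizes one of these alcoves. The roots in $J$ are bounded on that alcove, so they vanish on $\nu_g$, and hence on $\nu_g-v$. But $\nu_g-v\in V_J$ by \S\ref{coset}(a). Thus $\nu_g=v$.
\end{proof}

\begin{lem}\label{compare}
Let $v,v'\in\fC$. If $\xi\le v'$ for some $\xi\in v+V_{J(v)}$, then $v\le v'$.
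\end{lem}

\begin{proof}
Write $v'-v=\delta_+-\delta_-$, where $\delta_\pm$ are nonnegative combinations of disjoint sets of simple coroots. Then $(\delta_-,\delta_+)\le0$. The hypothesis gives $\delta_-\in V_{J(v)}$, so $(\delta_-,v)=0$. Hence
\[
0\le(\delta_-,v')=(\delta_-,v'-v)\le-(\delta_-,\delta_-),
\]
and $\delta_-=0$.
\end{proof}

\subsection{Proof of Theorem \ref{comb} (1)}\label{part1}
We round $\mu^\dia$ down and then apply the Langlands retraction onto $\fC$. Compare the integral approximations of Newton points in \cite{HV} and \cite{Sch}.

Since $\nu_\s=0$, \S\ref{coset}(a) gives $\s(0)^\dia\in V_\Pi$. The vectors $(\alpha^\vee)^\dia$, one for each $\s_0$-orbit in $\Pi$, form a basis of $V_\Pi^{\s_0}$, and $\Lambda^\dia-\mu^\dia$ is a coset in $V_\Pi^{\s_0}$ of the lattice that they span. Rounding each coordinate shows that $\{\xi\in\Lambda^\dia;\ \xi\le\mu^\dia\}$ has a greatest element $\eta$.

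Let $\nu$ be the point of the convex cone $\fC$ nearest to $\eta$. By uniqueness, $\s_0(\nu)=\nu$. We have $(\nu-\eta,v)\ge0$ for all $v\in\fC$, with equality for $v=\nu$. The cone dual to $\fC$ is spanned by the simple coroots, so
\[
\eta\le\nu\qquad\text{and}\qquad\eta\in\nu+V_{J(\nu)}.
\]
Lemma \ref{compare} with $\xi=\eta$ gives $\nu\le\mu^\dia$. By Lemma \ref{newton}, $\nu\in B(\tW,\mu,\s)$.

Let $v\in B(\tW,\mu,\s)$. By Lemma \ref{newton} there is $\xi\in\Lambda^\dia\cap(v+V_{J(v)})$. Subtracting a large integer multiple of $\sum_{\alpha\in J(v)}\alpha^\vee$, we may assume $\xi\le v$. Then $\xi\le\mu^\dia$, so $\xi\le\eta\le\nu$. Lemma \ref{compare} gives $v\le\nu$. \qed

\section{Reduction to a power}

The following proposition is the main step. A \emph{least} element of a subset of $\hW$ is one that lies below all its other elements in the Bruhat order.

\begin{prop}\label{root}
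Let $g\in\hW$ be straight. Let $\cA\subseteq W_ag$ be a finite lower set such that $u\cA^{-1}$ has a least element for every $u\in\hW$. If $g^N\in\cA^N$ for some $N\ge1$, then $g$ is $W_a$-conjugate to an element of $\cA$.
\end{prop}

\begin{proof}
Let $\pi(u)$ be the least element of $u\cA^{-1}$. For any lower set $Y$,
\[
\tag{a} \pi(u)\in Y\iff u\cA^{-1}\cap Y\ne\emptyset\iff u\in Y\cA.
\]
The lower set $I_{\pi(u)}\cA$ contains $u$, and hence every $u'\le u$. By (a), $\pi(u')\le\pi(u)$ for such $u'$. Therefore the map $\phi(z)=\pi(g*z)$ is order-preserving.

We first show that $\phi$ has a fixed point. Consider the finite lower set
\[
Z=\bigcup_{k=0}^{N-1}I_g^{\,k}\,\cA^{N-1-k}\subseteq W_ag^{N-1}.
\]
Since $g$ is straight, $I_g^N=I_{g^N}\subseteq\cA^N$. Hence
\[
I_gZ=\bigcup_{k=1}^{N}I_g^{\,k}\cA^{N-k}\subseteq\bigcup_{k=0}^{N-1}I_g^{\,k}\cA^{N-k}=Z\cA.
\]
By (a), $\phi(Z)\subseteq Z$. The length zero element $z_0$ of $W_ag^{N-1}$ is the least element of $Z$. So $z_0\le\phi(z_0)\le\phi^2(z_0)\le\cdots$. As $Z$ is finite, this sequence reaches an element $z\in Z$ with $\pi(g*z)=z$.

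We now show that $z^{-1}gz\in\cA$. We have $g*z\in z\cA$. By \S\ref{bruhat}(d) we can write $g*z=z'a$ with $z'\le z$, $a\in\cA$ and $\ell(z'a)=\ell(z')+\ell(a)$. Then $z'\in(g*z)\cA^{-1}$, so $z\le z'$. Thus
\[
\tag{b} g*z=za\qquad\text{and}\qquad\ell(za)=\ell(z)+\ell(a).
\]
It follows that $I_gI_z=I_zI_a$. Hence $g^nz\in I_g^nI_z=I_zI_a^n$ for all $n\ge1$, and
\[
n\ell(g)-\ell(z)\le\ell(g^nz)\le\ell(z)+n\ell(a).
\]
Letting $n\to\infty$ gives $\ell(g)\le\ell(a)$. By (b), $\ell(g*z)\ge\ell(g)+\ell(z)$, which forces $g*z=gz$. So $z^{-1}gz=a\in\cA$. Finally, $g^{1-N}z$ lies in $W_a$ and also conjugates $g$ to $a$.
\end{proof}

\section{The case of the admissible set}

In this section we check the hypotheses of Proposition \ref{root} for $\cA=\Adm(\mu)\s$. The main one is provided by the following statement, which is proved in \S\ref{proofleast}.

\begin{prop}\label{least}
For every $\mu\in X_*\cap\fC$ and $u\in\hW$, the set $u\Adm(\mu)$ has a least element.
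\end{prop}

\subsection{}\label{semi}
We use the Bruhat order as seen from infinity. Let $x\in W_0$. The \emph{$x$-side} of a wall is the side that contains a translate of $x(\fC)$. Let $\preceq_x$ be the reflexive and transitive relation on $\tW$ generated by
\[
rw\preceq_xw\quad\text{if $r$ is the reflection in a wall that has $w\ba$ on its $x$-side.}
\]
It has the following properties.

\smallskip
(a) If $w\preceq_xw'$ and $h\in\tW$ has linear part $y$, then $hw\preceq_{yx}hw'$.

\smallskip
(b) If $\lambda,\lambda'\in X_*$ and $\lambda'-\lambda$ is a sum of positive coroots, then $t^{x(\lambda)}\preceq_xt^{x(\lambda')}$.

\smallskip
(c) Let $w\preceq_xw'$ and $u\in\hW$. If $\lambda\in Q^\vee$ is sufficiently deep in $\fC$, then
\[
ut^{x(\lambda)}w\le ut^{x(\lambda)}w'\qquad\text{and}\qquad ut^{-x(\lambda)}w'\le ut^{-x(\lambda)}w.
\]

Property (a) is immediate. For (b), let $\beta\in x(R^+)$ and suppose that $k<\langle\beta,\cdot\rangle<k+1$ on $w\ba$. Reflecting first in $\langle\beta,\cdot\rangle=k$ and then in $\langle\beta,\cdot\rangle=k-1$ shows that $t^{-\beta^\vee}w\preceq_xw$. For (c) we may assume that $w=rw'$ is a generating relation, with wall $H$. For $\lambda$ deep in $\fC$, the alcove $u^{-1}\ba$ lies on the $x$-side of $H-x(\lambda)$, but not on the $x$-side of $H+x(\lambda)$. Both inequalities now follow from the definition of the Bruhat order.

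The next lemma and its proof are due to Haines and He \cite[Proposition 4.1]{HH}.

\begin{lem}\label{cone}
If $w\in\Adm(\mu)$, then $w\preceq_xt^{x(\mu)}$ for all $x\in W_0$.
\end{lem}

\begin{proof}
For the translations by elements of $W_0\mu$ this follows from (b). Suppose that the assertion holds for $w$ and all $x$. It suffices to deduce it for $rw$, where $r$ is the reflection in a wall $H$ separating $\ba$ from $w\ba$.

If $w\ba$ lies on the $x$-side of $H$, then $rw\preceq_xw\preceq_xt^{x(\mu)}$. Otherwise $\ba$ lies on the $x$-side of $H$, so $r\preceq_x1$. Let $y$ be the linear part of $r$. Applying (a) to $w\preceq_{yx}t^{yx(\mu)}$ and to $r\preceq_x1$, we get
\[
rw\preceq_xrt^{yx(\mu)}=t^{x(\mu)}r\preceq_xt^{x(\mu)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{least}}\label{proofleast}
Call $u$ \emph{good} if $u\Adm(\mu)$ has a least element. We first show:

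\smallskip
(a) If $u$ is good and $s$ is a simple reflection with $su<u$, then $su$ is good.
\smallskip

Let $uw$ be the least element of $u\Adm(\mu)$. By \S\ref{bruhat}(a), $m=\min\{uw,suw\}$ lies below every element of $su\Adm(\mu)$. It remains to see that $m\in su\Adm(\mu)$. This is clear if $m=suw$. If $m=uw$, then the wall $H$ of $s$ separates $\ba$ from $u\ba$ but not from $uw\ba$. So $u^{-1}H$ separates $\ba$ from $w\ba$. Hence $w'=u^{-1}suw$ satisfies $w'<w$, and $m=suw'\in su\Adm(\mu)$. This proves (a).

Now let $u$ be arbitrary. Choose $x\in W_0$ with $u^{-1}\ba\subseteq x(\fC)$, and put $u'=ut^{-x(\lambda)}$ with $\lambda\in Q^\vee$ sufficiently deep in $\fC$. By Lemma \ref{cone} and \S\ref{semi}(c), $u't^{x(\mu)}\le u'w$ for all $w$ in the finite set $\Adm(\mu)$. So $u'$ is good.

A wall separating $u^{-1}\ba$ from $u'^{-1}\ba=u^{-1}\ba+x(\lambda)$ has the form $\langle\beta,\cdot\rangle=k$ with $\beta\in x(R^+)$ and $k\ge1$. Both $u^{-1}\ba$ and $\ba$ lie on its side $\langle\beta,\cdot\rangle<k$. Counting walls gives $\ell(u')=\ell(u'u^{-1})+\ell(u)$. Since $u'u^{-1}\in W_a$, we can pass from $u'$ to $u$ by left multiplications by simple reflections, each of which lowers the length. By (a), $u$ is good. \qed

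\subsection{Proof of Theorem \ref{comb} (2)}
Put $\cA=\Adm(\mu)\s$. This is a finite lower set in $W_at^\mu\s$. For every $u\in\hW$, the set $u\cA^{-1}=u\s^{-1}\Adm(\overline{-\mu})$ has a least element by Proposition \ref{least}.

Let $\nu\in B(\tW,\mu,\s)$. By Lemma \ref{straight} there are a straight element $g\in W_at^\mu\s$ and $x\in W_0$ with $\nu_g=x(\nu)$. Choose $N\ge1$ so divisible that $\s^N=\s_0^N=1$, that $g^N=t^{x(N\nu)}\in\tW$, and that $N\mu^\dia-N\nu$ is a sum of positive coroots. By \S\ref{semi}(b) and (c),
\[
t^{x(\lambda)}t^{x(N\nu)}\le t^{x(\lambda)}t^{x(N\mu^\dia)}
\]
for some dominant $\lambda\in Q^\vee$. Lengths add on both sides, so \S\ref{bruhat}(b) gives the familiar inequality $g^N=t^{x(N\nu)}\le t^{x(N\mu^\dia)}$.

Put $\mu_i=\varsigma^{-i}x\s_0^i(\mu)\in W_0\mu$. Then $\sum_{i=0}^{N-1}\varsigma^i(\mu_i)=x(N\mu^\dia)$, so
\[
t^{x(N\mu^\dia)}=(t^{\mu_0}\s)(t^{\mu_1}\s)\cdots(t^{\mu_{N-1}}\s)\in\cA^N.
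\]
Since $\cA^N$ is a lower set, $g^N\in\cA^N$. By Proposition \ref{root}, $g$ is $W_a$-conjugate to $w\s$ for some $w\in\Adm(\mu)$. Then $\bar\nu_{w\s}=\nu$. \qed

\begin{example}
Let $\tW=W_a$ be of type $\tilde A_1\times\tilde A_1$, so that $\ba$ is a square, and let $\s$ be a quarter turn of $\ba$. Index the simple reflections by $\ZZ/4\ZZ$ so that $\s s_i\s^{-1}=s_{i+1}$. Let $\mu$ be twice the positive coroot of the factor $\langle s_0,s_2\rangle$. Then $\Adm(\mu)$ consists of the elements of $\langle s_0,s_2\rangle$ of length at most $4$. Here $\Lambda^\dia=(\frac14+\frac12\ZZ)\mu^\dia$, and \S\ref{part1} gives the greatest element $\nu=\eta=\frac34\mu^\dia$.

The element $g=s_0s_2s_3\s$ is straight and has Newton point $\nu$. It does not lie in $\cA$, but $g^2=(s_0s_2s_0\s)(s_2s_0s_2\s)\in\cA^2$. The iteration in Proposition \ref{root} starts at $z_0=\s$ and stops at $z=\phi(z_0)=s_0s_2\s$. It gives $z^{-1}gz=s_2s_0s_2\s\in\cA$.
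\end{example}

\appendix

\section{From $\tW$ to $G$}

We deduce Theorem \ref{main} from Theorem \ref{comb}, using the same standard facts as \cite[Appendix A]{HN2}.

\subsection{}
Choose a maximal $L$-split torus of $G$ that is defined over $F$ and contains a maximal $F$-split torus. Let $T$ be its centralizer, and put $\Gamma=\Gal(\bar L/L)$. In the corresponding apartment, fix a $\s$-stable alcove and a special vertex of it. This identifies the apartment with $V=X_*(T)_\Gamma\otimes\RR$, on which $\s$ acts by an affine transformation of finite order. By \cite{HR}, the Iwahori-Weyl group is
\[
\tW_G=X_*(T)_\Gamma\rtimes W_0.
\]
It contains the affine Weyl group $W_a$ of a reduced root system as a normal subgroup, with quotient $\pi_1(G)_\Gamma$. Taking for $X_*$ the quotient of $X_*(T)_\Gamma$ by its torsion subgroup puts us in the setting of \S\ref{setup}. The projection $\tW_G\to\tW$ maps each coset of $W_a$ isomorphically, as a poset, onto a coset of $W_a$.

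Let $\tilde\mu\in X_*(T)$ be the dominant member of $\{\mu\}$, with images $\underline\mu\in X_*(T)_\Gamma$ and $\mu\in X_*$. The set $\Adm(\{\mu\})$ consists of the elements of $\tW_G$ lying below $t^{x(\underline\mu)}$ for some $x\in W_0$. It is contained in $W_at^{\underline\mu}$ and maps bijectively onto $\Adm(\mu)$.

\subsection{}
A $\s$-conjugacy class $[b]$ in $G(L)$ has a Kottwitz invariant $\kappa(b)\in(\pi_1(G)_\Gamma)_\s$ and a Newton point $\bar\nu_b\in\fC$. We use two facts.

\smallskip
(a) The pair $(\kappa(b),\bar\nu_b)$ determines $[b]$ \cite[\S 4.13]{Ko}.

\smallskip
(b) Every class is represented by a lift of some $w\in\tW_G$. The invariants of such a lift are the image of $w$ in $(\pi_1(G)_\Gamma)_\s$ and the point $\bar\nu_{w\s}$. See \cite[\S 3]{H2} and \cite[\S\S 2.3--2.4]{GHN}.
\smallskip

Under $V\cong(X_*(T)\otimes\RR)^\Gamma$, the Galois average of $\tilde\mu$ in \cite[\S 6]{Ko} is $\mu^\dia$. Thus
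\[
B(G,\{\mu\})=\{[b];\ \kappa(b)=\kappa(t^{\underline\mu}),\ \bar\nu_b\le\mu^\dia\},
\]
ordered by Newton points. As in \S\ref{defs}, any $w\in\tW_G$ with $\kappa(w)=\kappa(t^{\underline\mu})$ is $\s$-conjugate to an element of $W_at^{\underline\mu}$. By (a) and (b), the Newton map is therefore an isomorphism of posets $B(G,\{\mu\})\to B(\tW,\mu,\s)$. So Theorem \ref{comb} (1) gives the unique maximal element.

For $[b]\in B(G,\{\mu\})$, Theorem \ref{comb} (2) gives $w\in\Adm(\{\mu\})$ with $\bar\nu_{w\s}=\bar\nu_b$. Since also $\kappa(w)=\kappa(t^{\underline\mu})=\kappa(b)$, the element $w$ represents $[b]$ by (a). This proves Theorem \ref{main}.

\end{document}
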